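\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\pr}{pr}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}

\begin{document}
\title{On Iwasawa's $\mu$-invariant and Stickelberger elements\\ for arbitrary number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K$ be any number field and $p$ any prime. Iwasawa's conjecture $\mu=0$ says that the $p$-rank of the class group of $KL$ is bounded when $L$ runs over the real cyclic extensions of $\Q$ of $p$-power degree which ramify only at $p$. We prove that this boundedness holds for cyclic extensions of arbitrarily large $p$-power degree if two suitable further primes are allowed to ramify. We also prove that, for almost all primes $q$, the number of $\mu$-summands of the Iwasawa module stays bounded in the real $p$-subextensions of $\Q(\zeta_q)$ composed with $K$. As an application, we show that every totally odd Artin $L$-function has Dirichlet twists of order $p^N$ whose value at $s=0$, divided by the usual power of $2$, has $p$-adic valuation $O(p^{-N})$. No assumption is made on the Galois groups involved, and $p=2$ is included.
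\end{abstract}

\section{Introduction}
Let $K/k$ be a finite Galois CM-extension with Galois group $G$. The values at $s=0$ of the Artin $L$-functions of $G$ are the components of the Stickelberger element
\[
\theta_{K/k}=\sum_{\chi}L(0,\overline{\chi})e_\chi ,
\]
where the $e_\chi$ are the primitive central idempotents. The Brumer and Brumer--Stark conjectures, extended to non-abelian $G$ by A.~Nickel \cite{Ni}, predict that suitable multiples of this element annihilate the class group of $K$. For monomial $G$, J.~Nomura \cite{No} deduced the weak forms of Nickel's conjectures from the abelian ones, and observed that the Euler factors at the ramified places need not be removed.

The abelian conjectures are now theorems of S.~Dasgupta and M.~Kakde \cite{DK} and of Dasgupta, Kakde, J.~Silliman and J.~Wang \cite{DKSW}. For general $G$ and odd $p$, H.~Johnston and Nickel \cite{JN1} derived the $p$-parts of the full conjectures (with the Euler factors above $p$ removed) from the equivariant Iwasawa main conjecture. They proved the latter when the Sylow $p$-subgroups are abelian \cite{JN2}. For arbitrary groups it was proved by J.~Ritter and A.~Weiss \cite{RW} and by Kakde \cite{Ka} under the following hypothesis, which is the subject of this paper. Let $\Q_\infty=\bigcup_n\Q_n$ be the $\Z_p$-extension of $\Q$, and let $r(F)$ be the $p$-rank of the class group of a number field $F$.

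\begin{conj}[Iwasawa]\label{conj}
For every number field $K$ and every prime $p$, the invariant $\mu(K)$ of $K\Q_\infty/K$ vanishes. Equivalently, $r(K\Q_n)$ is bounded.
\end{conj}

For a CM-field this implies that the Stickelberger elements of the cyclotomic tower are asymptotically prime to $p$, apart from a known power of $2$. B.~Ferrero and L.~Washington \cite{FW} proved the conjecture when $K/\Q$ is abelian, and W.~Sinnott \cite{Si1} gave a second proof. K.~Iwasawa \cite{Iw} showed that it ascends in Galois $p$-extensions (of totally imaginary fields if $p=2$). The proofs in \cite{FW} and \cite{Si1} rest on explicit formulas for Dirichlet $L$-values, and the conjecture is open for general $K$.

The fields $\Q_n$ are the real cyclic extensions of $\Q$ of $p$-power degree which ramify only at $p$. Our first main theorem says that the conclusion of Conjecture \ref{conj} holds for every $K$ if two more primes may ramify. We write $h(F)$ for the class number of $F$ and $\varphi$ for Euler's function.

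\begin{thm}\label{thm:A}
Let $K$ be a number field and $p$ a prime. There is a constant $c$ such that, for every $N\geq1$, there are infinitely many real cyclic extensions $L/\Q$ of degree $p^N$ with the following properties. Here $L_n$ is the subfield of $L$ of degree $p^n$.
\begin{description}
\item[(1)] $L$ is totally ramified at $p$ and at two other primes, which are unramified in $K$. It is unramified elsewhere.
\item[(2)] $r(KL_n)\leq c$ for all $n\leq N$.
\item[(3)] $v_p(h(KL_n))-v_p(h(KL_{n-1}))\leq c$ for all $1\leq n\leq N$ with $\varphi(p^n)>c$.
\end{description}
\end{thm}

The second theorem uses one auxiliary prime, and almost any prime will do. For a prime $q\equiv1 \pmod{2p^a}$, let $\Q(q,a)$ be the subfield of $\Q(\zeta_q)$ of degree $p^a$; it is real. Let $\rho(F)$ be the number of summands $\Lambda/p^m$ in the elementary module attached to the unramified Iwasawa module of $F\Q_\infty/F$. Thus $\rho(F)=0$ if and only if $\mu(F)=0$.

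\begin{thm}\label{thm:B}
Let $K$ be a number field and $p$ a prime. There are a constant $c$ and a set $\mathcal Q$, of density one among the primes congruent to $1$ modulo $2p$, such that the following holds for all $a\geq1$ and all $q\in\mathcal Q$ with $q\equiv1\pmod{2p^a}$.
\begin{description}
\item[(1)] $\rho(K\Q(q,a))\leq c$. More generally, $\rho(KL)\leq c\,[L:\Q]/p^a$ for every finite Galois $p$-extension $L/\Q$ containing $\Q(q,a)$.
\item[(2)] $\mu(K\Q(q,a))-\mu(K\Q(q,a-1))\leq c$ if $\varphi(p^a)>c$.
\end{description}
\end{thm}

\begin{cor}\label{cor}\
\begin{description}
\item[(1)] For every number field $K$, the ratio $\rho(KL)/[L:\Q]$ tends to $0$ along the directed set of finite abelian $p$-extensions $L/\Q$.
\item[(2)] Conjecture \ref{conj} holds for $p$ if and only if $\mu(F')=p\mu(F)$ for every cyclic extension $F'/F$ of degree $p$ which ramifies at a finite prime not above $p$.
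\end{description}
\end{cor}

We return to Stickelberger elements. Let $\chi$ be a totally odd Artin character of a totally real field $k$, so that $\chi(j)=-\chi(1)$ for every complex conjugation $j$. Then $L(0,\chi)$ is a non-zero algebraic number. We put
\[
\LL(\chi):=v_p\bigl(2^{-\chi(1)[k:\Q]}L(0,\chi)\bigr),\qquad \mu(\chi):=\lim_\xi\LL(\chi\xi),
\]
where $\xi$ runs over the characters of $\Gal(\Q_\infty/\Q)$ of finite order tending to infinity. This limit is the $\mu$-invariant of the $p$-adic $L$-function attached to $\chi$, and Conjecture \ref{conj} predicts that it is $0$.

\begin{thm}\label{thm:C}
Let $\chi$ be a totally odd Artin character of a totally real field and $p$ a prime. There is a constant $C$ with the following properties.
\begin{description}
\item[(1)] If $p^N\geq C$, there are infinitely many even Dirichlet characters $\psi$ of order $p^N$ such that $|\LL(\chi\psi)|\leq Cp^{-N}$.
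\item[(2)] For all primes $q$ outside a set of density zero, every even Dirichlet character $\psi$ of conductor $q$ and order $p^a\geq C$ satisfies $|\mu(\chi\psi)|\leq Cp^{-a}$.
\end{description}
\end{thm}

\begin{rem}\upshape\
\begin{enumerate}
\item We do not prove Conjecture \ref{conj}. The auxiliary primes in Theorem \ref{thm:A} necessarily depend on $N$. Theorems \ref{thm:B} and \ref{thm:C}(2) would follow from the conjecture; the point is that they are unconditional.
\item In Theorem \ref{thm:C}(1), $\psi$ can be any faithful character of a field $L$ as in Theorem \ref{thm:A}, and one field $L$ serves for all odd characters of a given CM-extension $K/k$. So the corresponding components of $\theta_{KL/k}$ are $p$-adic units, up to the above powers of $2$ and a bounded power of $\zeta_{p^N}-1$. The proof uses no main conjecture.
\item The closest earlier work known to me is the horizontal Iwasawa theory of D.~Kriz and A.~C.~Nordentoft \cite{KN}, which A.~Kumar \cite{Ku} has applied to abelian CM-extensions of degree prime to $p$. Kumar's theorems show that the minimal valuation in a family of twists of order $p$ is attained often. Our theorems bound the valuation, for arbitrary Galois groups.
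\end{enumerate}
\end{rem}

The method is as follows. A positive $\mu$-invariant gives everywhere locally trivial cohomology classes with coefficients in a field $\F((T))$ of characteristic $p$. Global reciprocity obstructs the deformation of these classes in the direction of a character of conductor $q$. The obstruction is a matrix which depends only on the Frobenius element of $q$. We show that its determinant vanishes only on a set of measure zero. The variable $T$ is essential here: it makes the coefficient field infinite, and it prevents a representation from being isomorphic to its dual. This gives Theorem \ref{thm:B}. For Theorem \ref{thm:A} we run the same argument with a limit of Dirichlet characters in place of the cyclotomic character.

Several tools are borrowed. The control of Selmer groups by auxiliary primes goes back to Kolyvagin; see B.~Mazur and K.~Rubin \cite{MR} for cyclic extensions. Our matrix is an analogue of the R\'edei symbol, and of J.~Nekov\'a\v{r}'s height pairing defined by mixed extensions \cite{Ne}. The passage to the limit is the patching of Taylor and Wiles, in the ultrafilter form of P.~Scholze \cite{Sc} and N.~Sweeting \cite{Sw}. The final choice of a direction in $\Z_p^2$ follows the arguments of Greenberg and Monsky (see \cite{Mo}).

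\section*{Notations}
We fix a prime $p$ and embeddings of $\overline\Q$ into $\mathbb C$ and $\overline\Q_p$, and normalize $v_p(p)=1$. The class group of $F$ is $Cl(F)$. For a product $F=\prod F_i$ of number fields we put $r(F):=\sum r(F_i)$. With this convention, the structure theory of Iwasawa modules \cite[\S13.3]{Wa} gives, for every number field $F$,
\begin{equation}\label{eq:rho}
r(F\otimes\Q_b)=\rho(F)p^b+O(1)\qquad(b\to\infty).
\end{equation}
We let $\F$ be a sufficiently large finite field of characteristic $p$, and put $\K:=\F((T))$ and $\K(1):=\mu_p\otimes_{\F_p}\K$.

\section{Preliminaries}
\subsection{Class groups in $p$-extensions}

\begin{lem}\label{lem:class}
Let $F'/F$ be a finite extension of number fields.
\begin{description}
\item[(1)] The cokernel of the norm $Cl(F')\to Cl(F)$ has order dividing $[F':F]$. It is cyclic if $F'/F$ is cyclic, and trivial if some prime is totally ramified.
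\item[(2)] Suppose that $F'/F$ is abelian, with group $H\cong\Z/p^a\times\Z/p^b$, and unramified at the infinite places. If $t$ primes of $F$ ramify, then $\dim (Cl(F')/p)_H\leq r(F)+2t+1$.
\item[(3)] Suppose that $F'/F$ is cyclic of degree $p^n>1$, and let $F''$ be the intermediate field with $[F':F'']=p$. If $r(F')<\varphi(p^n)$, then $v_p(h(F'))\leq v_p(h(F''))+r(F')$. If $F'\cap F\Q_\infty=F$ and $\rho(F')<\varphi(p^n)$, then $\mu(F')\leq\mu(F'')+\rho(F')$.
\end{description}
\end{lem}

\begin{proof}
(1) By class field theory, the cokernel is the Galois group of the maximal unramified abelian subextension of $F'/F$.

(2) Let $\mathcal G$ be the Galois group over $F$ of the maximal unramified elementary abelian $p$-extension of $F'$. There is an exact sequence
\[
H_2(H,\Z)\longrightarrow (Cl(F')/p)_H\longrightarrow\mathcal G^{\rm ab},
\]
and $H_2(H,\Z)$ is cyclic. Each inertia group in $\mathcal G$ embeds in $H$. The quotient of $\mathcal G^{\rm ab}$ by the inertia groups is a quotient of $Cl(F)$. Hence $\mathcal G^{\rm ab}$ is generated by $r(F)+2t$ elements, and so is each of its subgroups.

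(3) Let $X$ be the $p$-part of $Cl(F')$, and let $\nu$ be the norm element of $\Gal(F'/F'')$. Then $\nu X$ is a subquotient of $Cl(F'')$. The group $X/\nu X$ is a module over $\Z_p[\zeta_{p^n}]$, so it is a sum of cyclic modules, of lengths $e_i$ say. Reduction modulo $p$ gives
\[
\sum_i\min(e_i,\varphi(p^n))\leq r(F')<\varphi(p^n).
\]
Hence $\sum e_i\leq r(F')$, which is the first assertion. For the second, let $X$ be the Iwasawa module of $F'\Q_\infty/F'$ localized at the prime $(p)$ of $\Lambda$. Its length is $\mu(F')$, and the length of $X/pX$ is $\rho(F')$. The same argument applies over the discrete valuation ring $\Lambda_{(p)}[\zeta_{p^n}]$.
\end{proof}

\subsection{Galois cohomology along an ultrafilter}\label{sec:ultra}
We work in two settings at once.

In the \emph{ordinary setting}, $\Sigma$ is a finite set of rational primes containing $p$, and $G_\Sigma$ is the Galois group of the maximal extension of $\Q$ unramified outside $\Sigma\cup\{\infty\}$. For a place $v$ we have $G_v:=\Gal(\overline\Q_v/\Q_v)\to G_\Sigma$. A map from a power of one of these groups to a finite set is called \emph{admissible} if it is continuous.

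In the \emph{limit setting}, we fix a non-principal ultrafilter on the natural numbers. ``For most $n$'' means for all $n$ in a member of the ultrafilter. A \emph{prime} is now a sequence $v=(v_n)$ of rational primes, and two sequences are identified if they agree for most $n$. Rational primes are regarded as constant sequences. For a finite set $\Sigma=(\Sigma_n)$ of primes containing $p$, we let $G_\Sigma$ and $G_v$ be the ultraproducts of the groups $G_{\Sigma_n}$ and $G_{v_n}$. A map from a power of one of them to a finite set is \emph{admissible} if it is an ultraproduct of continuous maps.

In either setting, a map to $\Z_p$, or a bounded map to a finite-dimensional $\K$-space, is admissible if its reduction modulo every open subgroup is admissible. By a \emph{representation} we mean a finite-dimensional $\K$-space $V$ with a linear action of $G_\Sigma$ which preserves an $\F[[T]]$-lattice $M$, such that
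\begin{itemize}
\item the action on each $M/T^bM$ is admissible, and
\item the composition factors of $M/TM$ come from $\Gal(\overline\Q/\Q)$-modules which do not depend on $n$.
\end{itemize}
We put $V^*:=\Hom_\K(V,\K(1))$. All cohomology is computed with admissible cochains. Short exact sequences of representations give long exact sequences, because they split over $\K$.

Let $G$ be $G_\Sigma$ or $G_v$, and let $i\leq2$. In the limit setting, $H^i(G,M/T^bM)$ is the ultraproduct of the usual cohomology groups. Their orders are bounded in $n$. Indeed, by d\'evissage we may assume that the coefficient module is fixed. The local groups are then bounded, by local duality and the local Euler characteristic formula. The global $H^1$ is bounded since $|\Sigma_n|$ is, and the global $H^2$ is bounded by the global Euler characteristic formula.

So these groups are finite in both settings. It follows as usual that $H^i(G,M)=\varprojlim_b H^i(G,M/T^bM)$ is finitely generated over $\F[[T]]$, and that $H^i(G,V)=H^i(G,M)\otimes\K$. In particular $H^i(G,\K(1))=H^i(G,\mu_p)\otimes\K$. Hence Kummer theory and class field theory give the following facts in both settings.
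\begin{description}
\item[(K1)] For each finite prime $v$ there is a valuation map $\ord_v:H^1(G_v,\K(1))\to\K$. The map $(\ord_v)_{v\in\Sigma}:H^1(G_\Sigma,\K(1))\to\K^\Sigma$ is surjective.
\item[(K2)] The group $H^2(G_\Sigma,\K(1))$ injects into $\bigoplus_{v\in\Sigma\cup\{\infty\}}H^2(G_v,\K(1))$, and the local invariants $\inv_v$ of a global class have sum zero.
\item[(K3)] Let $\phi\in H^1(G_v,\F_p)$ and $z\in H^1(G_v,\K(1))$ with $\ord_v z=0$. If $\phi$ is unramified, then $\phi\cup z=0$. If $v\neq p$, $\phi$ is ramified and $\phi\cup z=0$, then $z=0$.
\end{description}
In (K1) and (K2) we have used that $\Q$ has class number one.

\subsection{Selmer groups}
For a representation, or a finite admissible module, $V$ we put
\begin{align*}
W(V)=W_\Sigma(V)&:=\ker\Bigl(H^1(G_\Sigma,V)\to\bigoplus_{v\in\Sigma}H^1(G_v,V)\Bigr),\\
U(V)&:=\ker\bigl(H^1(G_\Sigma,V)\to H^1(G_\infty,V)\bigr).
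\end{align*}

\begin{lem}\label{lem:selmer}
Let $V$ be a representation with stable lattice $M$.
\begin{description}
\item[(1)] $\dim_\F W(M/T^bM)=b\dim_\K W(V)+O(1)$ as $b\to\infty$, and likewise for $U$.
\item[(2)] $\dim W(V)\leq\dim U(V^*)$.
\item[(3)] Let $0\to V'\to V\to V''\to0$ be exact, with $H^0(G_v,V'')=0$ for all $v\in\Sigma$. Then $0\to W(V')\to W(V)\to W(V'')$ is exact.
\item[(4)] If $\Sigma\subset\Sigma'$, every class in $W_{\Sigma'}(V)$ is inflated from $W_\Sigma(V)$.
\end{description}
\end{lem}

\begin{proof}
(1) For $G=G_\Sigma$ or $G_v$, the group $H^1(G,M)/T^b$ injects into $H^1(G,M/T^bM)$. The cokernel $H^2(G,M)[T^b]$ has bounded order. If $f$ is a map of finitely generated $\F[[T]]$-modules, the kernel of $f$ modulo $T^b$ has length $b\dim\ker(f\otimes\K)+O(1)$. We apply this to the localization maps.

(2) Let $A=M/T^bM$. Its Cartier dual $A^*$ is the reduction modulo $T^b$ of the dual lattice in $V^*$. The Greenberg--Wiles formula \cite[Theorem 8.7.9]{NSW}, applied for most $n$ in the limit setting, reads
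\[
\frac{|W(A)|}{|U(A^*)|}=\frac{|H^0(G_\Sigma,A)|}{|H^0(G_\Sigma,A^*)|}\cdot\frac{|H^1(G_\infty,A)|}{|H^0(G_\infty,A)|}\cdot\prod_{v\in\Sigma}\frac1{|H^0(G_v,A)|}.
\]
The right side is at most $1$, since $H^0(G_\Sigma,A)\subset H^0(G_p,A)$ and $|H^1(G_\infty,A)|=|\hat H^0(G_\infty,A)|$. Now use (1).

(3) The hypothesis implies $H^0(G_\Sigma,V'')=0$. So $H^1(G,V')\to H^1(G,V)$ is injective for $G=G_\Sigma$ and for $G=G_v$ with $v\in\Sigma$. The claim follows by a diagram chase.

(4) The inertia groups at the primes in $\Sigma'\setminus\Sigma$ act trivially on $V$. So a cocycle representing the class vanishes on them and on their conjugates. Each of its reductions therefore factors through $G_\Sigma$ (through $G_{\Sigma_n}$ for most $n$, in the limit setting).
\end{proof}

In the ordinary setting, let $F$ be a product of number fields unramified outside $\Sigma\cup\{\infty\}$, and let $P_F:=\F[\Hom(F,\overline\Q)]$ be its permutation module. By Shapiro's lemma, $W(P_F)$ is the group of homomorphisms to $\F$ from the narrow class group of $F$ modulo the classes of the primes above $\Sigma$. If there are $t_\Sigma(F)$ such primes, we get
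\begin{equation}\label{eq:shapiro}
r(F)\leq\dim_\F W(P_F)+t_\Sigma(F).
\end{equation}

\section{The obstruction attached to an auxiliary prime}\label{sec:obs}
We stay in either setting of \S\ref{sec:ultra}. We fix an admissible homomorphism
\[
\kappa:G_\Sigma\to\Z_p\quad\text{such that $\kappa(G_v)\neq0$ for all $v\in\Sigma$.}
\]
For a finite admissible $\F[G_\Sigma]$-module $A$, let $A(\kappa)$ be $A\otimes_\F\K$, with $g$ acting by $g\otimes(1+T)^{\kappa(g)}$. If $\kappa(g)\neq0$, then $(1+T)^{\kappa(g)}$ is transcendental over $\F_p$, so $g-1$ is invertible on $A(\kappa)$. In particular
\begin{equation}\label{eq:H0}
H^0(G_v,A(\kappa))=0\quad\text{whenever $\kappa(G_v)\neq0$.}
\end{equation}
We also fix a finite set $\mathcal A$ of absolutely irreducible $\F[\Gal(\overline\Q/\Q)]$-modules, unramified outside the rational primes in $\Sigma$. For $A\in\mathcal A$ we put $m_A:=\dim W_\Sigma(A(\kappa))$. Finally, let
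\[
G^\circ:=\{\sigma\in G_\Sigma\mid \sigma\text{ fixes }\mu_{2p}\text{ and }\kappa(\sigma)\neq0\}.
\]

\subsection{Definition of the obstruction}
Let $A\in\mathcal A$, $V=A(\kappa)$ and $m=m_A$. We choose cocycles $w_1,\dots,w_m$ which represent a basis of $W(V)$. By Lemma \ref{lem:selmer}(2), we can choose cocycles $u_1,\dots,u_m$ which represent independent classes in $U(V^*)$. Each $u_i$ defines an extension
\[
0\to\K(1)\to E_i\to V\to0,\qquad g(e,y)=\bigl(ge+u_i(g)(gy),\,gy\bigr),
\]
which splits over $G_\infty$.

The image of $w_j$ under the connecting map to $H^2(G_\Sigma,\K(1))$ vanishes at every $v\in\Sigma$, because $w_j$ does. It vanishes at $\infty$, because $E_i$ splits there. So it is zero by (K2), and $w_j$ lifts to a cocycle
\[
z_{ij}=(c_{ij},w_j):G_\Sigma\to E_i .
\]
For $v\in\Sigma$, the restriction of $z_{ij}$ to $G_v$ comes from a class $z_{ij,v}\in H^1(G_v,\K(1))$, which is unique by (\ref{eq:H0}). Using (K1), we modify $z_{ij}$ by a cocycle with values in $\K(1)$ so that
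\begin{equation}\label{eq:unit}
\ord_v z_{ij,v}=0\quad\text{for all }v\in\Sigma .
\end{equation}

An element $\sigma\in G^\circ$ acts trivially on $\K(1)$, and $\sigma-1$ is invertible on $V$. Hence $E_i=\K(1)\oplus(\sigma-1)E_i$. Let $\pr_\sigma$ be the projection to the first summand. We identify $\K(1)$ with $\K$ as a vector space and define
\[
R_A(\sigma):=\bigl(\pr_\sigma z_{ij}(\sigma)\bigr)_{i,j}\in M_m(\K),\qquad \Delta(\sigma):=\prod_{A\in\mathcal A}\det R_A(\sigma),
\]
where the determinant of an empty matrix is $1$. Explicitly,
\begin{equation}\label{eq:explicit}
R_A(\sigma)_{ij}=c_{ij}(\sigma)-u_i(\sigma)\bigl(\sigma(\sigma-1)^{-1}w_j(\sigma)\bigr).
\end{equation}

\begin{prop}\label{prop:obs}
Let $a\geq1$, and let $q\notin\Sigma$ be a prime with $q\equiv1\pmod{2p^a}$. Put $\Sigma'=\Sigma\cup\{q\}$, and let $G_{\Sigma'}$ act on $\F[C]$, where $C=\Z/p^a$, through $\Gal(\Q(q,a)/\Q)\cong C$. Suppose that a Frobenius element $\sigma\in G_\Sigma$ of $q$ lies in $G^\circ$ and satisfies $\Delta(\sigma)\neq0$. Then
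\[
\dim W_{\Sigma'}\bigl((A\otimes\F[C])(\kappa)\bigr)\leq m_A\quad\text{for all }A\in\mathcal A .
\]
\end{prop}

In the limit setting, the congruence and the action on $\F[C]$ are understood termwise, for most $n$.

\begin{proof}
Write $V=A(\kappa)$ and $\F[C]=\F[x]/(x^{p^a})$, where $1+x$ generates $C$. Put $W=W_{\Sigma'}(V\otimes\F[C])$ and $D=\F[x]/(x^2)$. An element $g$ acts on $D$ by $1+\phi(g)x$, where $\phi:G_{\Sigma'}\to\F_p$ is ramified at $q$, unramified at the primes in $\Sigma$, and trivial on $G_\infty$.

Since $\kappa(\sigma)\neq0$, (\ref{eq:H0}) holds at every prime in $\Sigma'$. By Lemma \ref{lem:selmer}(3), the kernels of $x$ and $x^2$ on $W$ are $W_{\Sigma'}(V)$ and $W_{\Sigma'}(V\otimes D)$. We claim that the map
\begin{equation}\label{eq:map}
W_{\Sigma'}(V\otimes D)\to W_{\Sigma'}(V)
\end{equation}
induced by $D\to\F$ is zero. Granting this, $x$ and $x^2$ have the same kernel on $W$. As $x$ is nilpotent, it kills $W$. Then $\dim W\leq m_A$ by Lemma \ref{lem:selmer}(4).

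Let $\tilde w$ lie in the source of (\ref{eq:map}). By Lemma \ref{lem:selmer}(4), its image is $w=\sum_ja_jw_j$ with $a_j\in\K$. Fix $i$, and put $E=E_i$ and $z=\sum_ja_jz_{ij}$. For every $v\in\Sigma'$, the restriction of $z$ to $G_v$ comes from a unique class $z_v\in H^1(G_v,\K(1))$.

Let $B$ be the fibre product of $E$ and $V\otimes D$ over $V$. There are exact sequences
\begin{gather}
0\to B\to E\oplus(V\otimes D)\to V\to0,\label{eq:s1}\\
0\to x\K(1)\to E\otimes D\to B\to0.\label{eq:s2}
\end{gather}
By (\ref{eq:s1}) and (\ref{eq:H0}), the group $H^1(G,B)$ is the fibre product of $H^1(G,E)$ and $H^1(G,V\otimes D)$ over $H^1(G,V)$. This holds for $G=G_{\Sigma'}$ and for $G=G_v$ with $v\in\Sigma'$. So the pair $(z,\tilde w)$ defines a class $y\in H^1(G_{\Sigma'},B)$. Let $\beta\in H^2(G_{\Sigma'},\K(1))$ be its image under the connecting map of (\ref{eq:s2}). We compute $\beta$ locally.

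At $\infty$, the extension $E$ splits and $\phi$ is trivial. Hence (\ref{eq:s2}) splits, and $\beta_\infty=0$.

At $v\in\Sigma'$ we have $\tilde w_v=0$. So $y_v$ is the image of $z_v$ under the map $\K(1)\to B$, $e\mapsto(e,0)$. The pull-back of (\ref{eq:s2}) along this map is $\K(1)\otimes D$. Therefore
\[
\beta_v=\pm\,\phi\cup z_v .
\]
For $v\in\Sigma$ this is zero, by (\ref{eq:unit}) and (K3). It follows from (K2) that $\phi\cup z_q=0$.

The group $G_q$ acts on $E$ through an abelian group containing $\sigma$, so $\pr_\sigma$ is $G_q$-equivariant. Thus $z_q$ is the homomorphism $\pr_\sigma\circ z:G_q\to\K(1)$. It is unramified because $z$ is inflated from $G_\Sigma$; that is, $\ord_qz_q=0$. Since $\phi$ is ramified at $q$, (K3) gives $z_q=0$. Evaluating at the Frobenius element, we obtain $\sum_jR_A(\sigma)_{ij}a_j=0$. This holds for every $i$, and $R_A(\sigma)$ is invertible. Hence $w=0$, as claimed.
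\end{proof}

\subsection{Non-vanishing of the determinant}

\begin{prop}\label{prop:generic}\
\begin{description}
\item[(1)] For every $\sigma\in G^\circ$ there is a finite product $\tau$ of commutators in $G_\Sigma$ such that $\Delta(\tau\sigma)\neq0$.
\item[(2)] In the ordinary setting, the zeros of $\Delta$ in $G^\circ$ form a set of Haar measure zero.
\end{description}
\end{prop}

\begin{proof}
Let $J$ be the normal subgroup of those $g\in\ker\kappa$ which act trivially on $\mu_{2p}$ and on every $A\in\mathcal A$. Since $\kappa$ has infinite image, there is $\gamma\in G_\Sigma$ which acts trivially on these modules and has $\kappa(\gamma)\neq0$. It is central in $G_\Sigma/J$. Put $\lambda=(1+T)^{\kappa(\gamma)}$.

Fix $A\in\mathcal A$, and use the notation of the previous subsection. The element $\gamma$ acts by $\lambda$ on $V$ and by $\lambda^{-1}$ on $V^*$. Hence $V$ and $V^*$ are absolutely irreducible and not isomorphic.

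If a cocycle $w$ with values in $V$ vanishes on $J$, then $w(\gamma g)=w(g\gamma)$ for all $g$. This says that $(\lambda-1)w(g)=(g-1)w(\gamma)$, so $w$ is a coboundary. Hence the restrictions of the $w_j$ to $J$ are linearly independent. The same holds for the $u_i$. Now consider the $G_\Sigma$-equivariant homomorphism
\[
h=(u_1,\dots,u_m,w_1,\dots,w_m):J\to(V^*)^m\oplus V^m .
\]
Its image spans the target over $\K$. Otherwise it would be killed by a non-zero equivariant map to $V$ or to $V^*$, and Schur's lemma would give a linear relation among the restrictions of the $w_j$ or of the $u_i$.

An element $\tau\in[J,J]$ acts trivially on each $E_i$, and $z_{ij}(\tau)\in\K(1)$. So $Z_A(\tau):=(z_{ij}(\tau))_{i,j}$ defines a homomorphism $[J,J]\to M_m(\K)$, and
\begin{equation}\label{eq:shift}
R_A(\tau\sigma)=R_A(\sigma)+Z_A(\tau)\qquad(\sigma\in G^\circ).
\end{equation}
For $g,g'\in J$, a comparison of $z_{ij}(gg')$ with $z_{ij}(g'g)$ gives
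\begin{equation}\label{eq:comm}
Z_A([g,g'])_{ij}=u_i(g)\bigl(w_j(g')\bigr)-u_i(g')\bigl(w_j(g)\bigr).
\end{equation}
The right side is a $\K$-bilinear function of $h(g)$ and $h(g')$. On $(V^*)^m\oplus V^m$ this bilinear map takes every matrix unit as a value. Since $h(J)$ spans that space, the image of $Z_A$ spans $M_m(\K)$.

Let $Z=(Z_A)_{A\in\mathcal A}$. For $g\in J$ and every $A$ we have
\[
h(\gamma g\gamma^{-1}\cdot\gamma^{-1}g\gamma)=(\lambda+\lambda^{-1})h(g).
\]
By (\ref{eq:comm}), the image of $Z$ is therefore a module over the infinite ring $\mathcal R:=\F_p[\lambda+\lambda^{-1}]$. Choose $\tau_1,\dots,\tau_l\in[J,J]$ such that, for every $A$, the matrices $Z_A(\tau_s)$ span $M_{m_A}(\K)$. For any matrices $B_A\in M_{m_A}(\K)$, the polynomial
\begin{equation}\label{eq:poly}
\prod_{A\in\mathcal A}\det\Bigl(B_A+\sum_sX_sZ_A(\tau_s)\Bigr)\in\K[X_1,\dots,X_l]
\end{equation}
is non-zero, since each factor is. So it does not vanish on all of $\mathcal R^l$. Taking $B_A=R_A(\sigma)$ and using (\ref{eq:shift}), we get (1).

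For (2), let $\mathcal N$ be the closure of $[J,J]$. The map $Z$ and the formula (\ref{eq:shift}) extend to $\mathcal N$ by continuity. The compact group $Z(\mathcal N)$ is a module over the closure $\overline{\mathcal R}$ of $\mathcal R$ in $\F[[T]]$. As $\overline{\mathcal R}$ is infinite, its Haar measure has no atoms. Hence each polynomial (\ref{eq:poly}) vanishes only on a null subset of $\overline{\mathcal R}^{\,l}$.

Fix $\sigma\in G^\circ$. The Haar measure of $Z(\mathcal N)$ is invariant under translation by $\sum_sX_sZ(\tau_s)$ for $X\in\overline{\mathcal R}^{\,l}$. Averaging over $X$ and using Fubini's theorem, we find that $\{\tau\in\mathcal N\mid\Delta(\tau\sigma)=0\}$ is null in $\mathcal N$. Since $G^\circ$ is a union of cosets of $\mathcal N$, a second application of Fubini's theorem proves (2).
\end{proof}

\section{Proof of the main theorems on class groups}
Let $K$ be a number field, and let $S$ consist of $p$ and the primes which ramify in $K$. We take $\F$ so large that the composition factors of $P_K$ are absolutely irreducible, and let $\mathcal A$ be the set of these factors. Once $\Sigma$ and $\kappa$ have been chosen, we put
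\[
c_0:=\sum_A m_A ,
\]
where each $A$ is counted with its multiplicity in $P_K$.

\subsection{One auxiliary prime}

\begin{proof}[Proof of Theorem \ref{thm:B}]
We use the ordinary setting with $\Sigma=S$. Let $\kappa:G_S\to\Z_p$ be a surjection which cuts out $\Q_\infty$. No prime splits completely in $\Q_\infty$, so $\kappa(G_v)\neq0$ for every finite $v$.

Let $G^1\subset G_S$ be the subgroup fixing $\mu_{2p}$. By (\ref{eq:explicit}), the set $\{\sigma\in G^\circ\mid\Delta(\sigma)\neq0\}$ is open. It has full measure in $G^1$, by Proposition \ref{prop:generic}(2) and because $\ker\kappa$ is null. Let $\mathcal Q$ be the set of primes $q\notin S$ which have a Frobenius element in it. The Frobenius elements of the other primes $q\equiv1\pmod{2p}$ outside $S$ lie in a closed, conjugation-invariant null set. The image of this set in a suitable finite quotient of $G_S$ has arbitrarily small proportion. By the Chebotarev density theorem, these primes have density zero.

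Let $q\in\mathcal Q$, $a$ and $L$ be as in (1). Let $\Sigma'$ be the union of $S$ and the set of primes which ramify in $L$. Since $\Gal(L/\Q(q,a))$ is a $p$-group, $P_L$ has a filtration with $[L:\Q]/p^a$ graded pieces, all isomorphic to $\F[C]$. Lemma \ref{lem:selmer}(3), (4) and Proposition \ref{prop:obs} give
\[
\dim W_{\Sigma'}\bigl((P_K\otimes P_L)(\kappa)\bigr)\leq c_0[L:\Q]/p^a .
\]
The reduction modulo $T^{p^b}$ of the lattice $P_K\otimes P_L\otimes\F[[T]]$ is the permutation module of $K\otimes L\otimes\Q_b$. The number $t_{\Sigma'}(K\otimes L\otimes\Q_b)$ is bounded in $b$. So Lemma \ref{lem:selmer}(1) and (\ref{eq:shapiro}) give
\[
r(KL\otimes\Q_b)\leq r(K\otimes L\otimes\Q_b)\leq\frac{c_0[L:\Q]}{p^a}\,p^b+O(1).
\]
By (\ref{eq:rho}), this proves (1) with $c=c_0$.

The extension $K\Q(q,a)/K$ is cyclic of degree $p^a$ and totally ramified above $q$. Hence (2) follows from (1) and Lemma \ref{lem:class}(3).
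\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For every $a$ there is a prime $q\in\mathcal Q$ with $q\equiv1\pmod{2p^a}$. So (1) follows from Theorem \ref{thm:B}(1). Conjecture \ref{conj} clearly implies the formula in (2). Conversely, that formula gives
\[
\mu(K\Q(q,a))-\mu(K\Q(q,a-1))=\varphi(p^a)\mu(K).
\]
By Theorem \ref{thm:B}(2), this is at most $c$ for all large $a$. Hence $\mu(K)=0$.
\end{proof}

\subsection{Two auxiliary primes}
A prime $q\equiv1\pmod{2p^n}$ splits completely in $\Q_{n-1}$. So the condition $\kappa(\sigma)\neq0$ is lost in the limit $n\to\infty$ if $\kappa$ cuts out $\Q_\infty$. The first auxiliary prime in Theorem \ref{thm:A} serves to restore it.

\begin{proof}[Proof of Theorem \ref{thm:A}]
We use the limit setting. For a prime $q\equiv1\pmod{2p^n}$, let $\phi_{q,n}:\Gal(\overline\Q/\Q)\to\Z/p^n$ be a surjection which cuts out $\Q(q,n)$. Let $\kappa_{\rm cyc}$ be a surjection onto $\Z_p$ which cuts out $\Q_\infty$.

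\medskip\noindent
\emph{Step 1. The first prime.} For each $n$, choose a prime $\ell_n\notin S$ which splits completely in $\Q(\mu_{2p^n},\,v^{1/p^n}:v\in S)$. Then every $v\in S$ splits completely in $\Q(\ell_n,n)$. Put $\ell=(\ell_n)$, $\Sigma=S\cup\{\ell\}$ and
\[
\kappa_n:=\kappa_{\rm cyc}+\phi_{\ell_n,n}:G_{\Sigma_n}\to\Z/p^n .
\]
The limit of the $\kappa_n$ along the ultrafilter is an admissible homomorphism $\kappa:G_\Sigma\to\Z_p$. For $v\in S$ the map $\kappa_n$ agrees with $\kappa_{\rm cyc}$ on the decomposition group, so $\kappa(G_v)\neq0$. The inertia group at $\ell_n$ contains an element $\sigma_n$ with $\kappa_n(\sigma_n)=1$, so $\kappa(G_\ell)\neq0$. Thus \S\ref{sec:obs} applies.

\medskip\noindent
\emph{Step 2. The second prime.} Each $\sigma_n$ fixes $\mu_{2p^n}$, and $\sigma=(\sigma_n)$ has $\kappa(\sigma)=1$. Multiplication by commutators preserves these properties. By Proposition \ref{prop:generic}(1), we may therefore assume that $\Delta(\sigma)\neq0$.

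By (\ref{eq:explicit}), $\Delta(\sigma)$ depends continuously on $\kappa(\sigma)$, on the action of $\sigma$ on the modules in $\mathcal A$, and on the values $u_i(\sigma)$ and $z_{ij}(\sigma)$. So there is an admissible map from $G_\Sigma$ to a finite set whose fibre through $\sigma$ lies in $\{\sigma'\in G^\circ\mid\Delta(\sigma')\neq0\}$. It is an ultraproduct of maps which factor through finite quotients of the groups $G_{\Sigma_n}$.

By the Chebotarev density theorem, choose $q_n\notin\Sigma_n$ with a Frobenius element which agrees with $\sigma_n$ in this quotient and on $\mu_{2p^n}$. Then $q_n\equiv1\pmod{2p^n}$, and $q=(q_n)$ satisfies the hypotheses of Proposition \ref{prop:obs} for every $a$. Put $\Sigma'=\Sigma\cup\{q\}$.

\medskip\noindent
\emph{Step 3. A bound in two variables.} Let $K_n/K$ be the extension cut out by $(\kappa_n,\phi_{q_n,n})$. The inertia groups above $\ell_n$ and $q_n$ show that $\Gal(K_n/K)=(\Z/p^n)^2$. For $a,b\leq n$, let $K_n(b,a)$ be the subfield with Galois group $\Z/p^b\times\Z/p^a$.

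Fix $a\geq1$ with $p^a>c_0$. By Proposition \ref{prop:obs} and Lemma \ref{lem:selmer}(3),
\[
\dim W_{\Sigma'}\bigl((P_K\otimes\F[C])(\kappa)\bigr)\leq c_0 .
\]
The reduction modulo $T^{p^b}$ of the standard lattice is given by the permutation modules of the fields $K_n(b,a)$. Since $\kappa(G_v)\neq0$ for all $v\in\Sigma'$, there is a number $t$, independent of $b$, such that $t_{\Sigma'_n}(K_n(b,a))\leq t$ for most $n$. By Lemma \ref{lem:selmer}(1) and (\ref{eq:shapiro}), there is a constant $c_1$ such that, for each $b$,
\begin{equation}\label{eq:two}
r(K_n(b,a))\leq c_0p^b+c_1\quad\text{for most }n.
\end{equation}

\medskip\noindent
\emph{Step 4. Patching.} Let $\Omega=\F_p[[\Z_p^2]]=\F_p[[T,x]]$, where $1+T$ and $1+x$ correspond to the two coordinates, and let $\mathfrak m$ be its maximal ideal. Then $Y_n:=Cl(K_n)/p$ is an $\Omega$-module. By Lemma \ref{lem:class}(2) for $K_n/K$ and Nakayama's lemma, $Y_n=\Omega^g/I_n$ with $g$ independent of $n$.

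For an open ideal $\mathfrak a$, the image of $I_n$ in the finite module $(\Omega/\mathfrak a)^g$ is the same submodule $I_{\mathfrak a}$ for most $n$. The module $Y:=\varprojlim_{\mathfrak a}(\Omega/\mathfrak a)^g/I_{\mathfrak a}$ is finitely generated, and for each $\mathfrak a$ we have
\begin{equation}\label{eq:patch}
Y/\mathfrak aY\cong Y_n/\mathfrak aY_n\quad\text{for most }n.
\end{equation}
Lemma \ref{lem:class}(2) for $K_n/K_n(b,a)$, together with (\ref{eq:two}), gives
\[
\dim Y/(T^{p^b},x^{p^a})Y\leq c_0p^b+c_1+2t+1\quad\text{for all }b .
\]
Suppose that $Y$ is not $\Omega$-torsion. Then its localization at $(x)$ has a free summand, so $Y/x^{p^a}Y$ has rank at least $p^a$ over $\F_p[[T]]$. The left side above is then at least $p^{a+b}$. This is impossible for large $b$, since $p^a>c_0$. Hence some non-zero $f\in\Omega$ annihilates $Y$.

\medskip\noindent
\emph{Step 5. The cyclic extension.} The elements $\pi_\alpha=(1+x)-(1+T)^\alpha$, for $\alpha\in\Z_p^\times$, generate distinct prime ideals of height one. Choose $\alpha$ such that $\pi_\alpha$ does not divide $f$. Then $Y/\pi_\alpha Y$ is finite, of dimension $c_2$ say. By (\ref{eq:patch}), for most $n$,
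\[
\dim Y_n/(\pi_\alpha,\mathfrak m^{c_2+1})Y_n\leq c_2 .
\]
So one of the first $c_2+1$ steps of the $\mathfrak m$-adic filtration of $Y_n/\pi_\alpha Y_n$ is an equality. Nakayama's lemma gives $\dim Y_n/\pi_\alpha Y_n\leq c_2$.

Let $L^{(n)}$ be the field cut out by $\kappa_n+\alpha\phi_{q_n,n}$. It is real and cyclic of degree $p^n$. It is totally ramified at $p$, $\ell_n$ and $q_n$, and unramified elsewhere. The group $\Gal(K_n/KL^{(n)})$ is generated by $(-\alpha,1)$, so its coinvariants on $Y_n$ are $Y_n/\pi_\alpha Y_n$. The norm to $Cl(KL^{(n)})$ factors through the coinvariants and has cyclic cokernel, by Lemma \ref{lem:class}(1). Hence
\[
r(KL^{(n)})\leq c:=c_2+1\quad\text{for most }n .
\]
Since $KL^{(n)}/K$ is totally ramified above $q_n$, the same lemma gives $r(KL')\leq c$ for every subfield $L'$ of $L^{(n)}$.

Given $N$, we take for $L$ the subfield of degree $p^N$ of any of these $L^{(n)}$ with $n\geq N$. This gives infinitely many fields, because $q_n\to\infty$. We have proved (1) and (2), and (3) follows from Lemma \ref{lem:class}(3).
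\end{proof}

\section{Stickelberger elements of CM-extensions with arbitrary group}
\subsection{Reduction to $1$-dimensional characters}
The function $\LL$ is additive and invariant under induction. By the theorem of Siegel and Klingen, $L(0,\chi^s)=L(0,\chi)^s$ for all $s\in\Gal(\overline\Q/\Q)$. Hence $\LL$ is invariant under $\Gal(\overline\Q_p/\Q_p)$.

Let $\eta$ be a totally odd $1$-dimensional character of a totally real field of degree $d$. By P.~Deligne and K.~Ribet \cite{DR} (see also \cite{Si2}), the values $L(0,\eta\xi)$, with the Euler factors above $p$ removed, are interpolated by a quotient $2^dg/h$. Here $g$ is a non-zero power series over the integers of a finite extension of $\Q_p$, and $h=1$ unless $\eta$ is unramified at all finite primes outside $p$, in which case $h$ may be a distinguished polynomial of degree one. With the Weierstrass preparation theorem, this gives the two facts that we need.
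\begin{description}
\item[(DR1)] If $\eta$ is ramified at every prime above $p$ and at some other finite prime, then $\LL(\eta)\geq0$.
\item[(DR2)] The limit $\mu(\eta)$ exists, and $\mu(\eta)\geq0$.
\end{description}

Now let $\chi$ be as in Theorem \ref{thm:C}. After induction to $\Q$, it is a character of $\Gal(K/\Q)$ for a Galois CM-field $K$, whose complex conjugation $j$ is central. We apply Brauer's induction theorem, adjoin $j$ to each subgroup which occurs, and take odd parts. This gives
\begin{equation}\label{eq:brauer}
\chi=\sum_in_i\Ind\eta_i,\qquad n_i\in\Z,
\end{equation}
where $\eta_i$ is a totally odd $1$-dimensional character of $\Gal(K/k_i)$ and $k_i$ is totally real. In particular $\mu(\chi)$ exists.

Twisting commutes with induction. So it suffices to prove the bounds of Theorem \ref{thm:C} for all the $\eta_i$ with the same characters $\psi$. We fix $\eta=\eta_i$, and let $F\subset K$ be the CM-field cut out by $\eta$ over $k_i$.

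For any CM-field $F'$ with maximal real subfield $F'^+$, put $\chi_{F'}:=\Ind_{F'}^{\Q}1-\Ind_{F'^+}^{\Q}1$. The analytic class number formula says
\begin{equation}\label{eq:cnf}
\LL(\chi_{F'})=v_p(h(F'))-v_p(h(F'^+))-v_p(w_{F'}Q_{F'}),
\end{equation}
where $w_{F'}$ is the number of roots of unity and $Q_{F'}\in\{1,2\}$ is the unit index. The character $\chi_F$ is the sum of the characters induced by the distinct odd powers of $\eta$.

\subsection{Proof of Theorem \ref{thm:C}}
(1) Let $L$ be given by Theorem \ref{thm:A} for $K$ and $N$, let $L'=L_{N-1}$, and let $\psi$ be a faithful character of $\Gal(L/\Q)$. By Lemma \ref{lem:class}(1), we have $r(FL)\leq c':=c+\log_p[K:\Q]$. Assume that $\varphi(p^N)>c'$ and $p^N>[K:\Q]^2$.

Lemma \ref{lem:class}(3) gives $v_p(h(FL))-v_p(h(FL'))\leq c'$. Moreover $h(F^+L')$ divides $h(F^+L)$, and $w_{FL'}$ divides $w_{FL}$. Since $F$ and $L$ are linearly disjoint, (\ref{eq:cnf}) gives
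\begin{equation}\label{eq:sum}
\sum_{\psi'}\sum_{\eta'}\LL(\eta'\psi')=\LL(\chi_{FL})-\LL(\chi_{FL'})\leq c'+1 ,
\end{equation}
where $\psi'$ runs over the faithful characters of $\Gal(L/\Q)$ and $\eta'$ over the distinct odd powers of $\eta$.

Each $\eta'\psi'$ is ramified above the auxiliary primes. It is also ramified at every prime of $k_i$ above $p$, since on the inertia group $\psi'$ has order at least $p^N/[k_i:\Q]$, which exceeds the order of $\eta$. By (DR1), all terms in (\ref{eq:sum}) are non-negative.

The character $\psi$ has at least $\varphi(p^N)/[\Q(\eta):\Q]$ conjugates $\psi'$ over $\Q_p(\eta)$, and $\LL(\eta\psi')=\LL(\eta\psi)$ for each of them. Hence
\[
0\leq\LL(\eta\psi)\leq\frac{(c'+1)[\Q(\eta):\Q]}{\varphi(p^N)} .
\]
By (\ref{eq:brauer}), this proves (1).

\medskip\noindent
(2) Let $F'$ be a CM-field, and write $F'\cap\Q_\infty=\Q_e$. For $b\geq e$ we have $\sum_\xi\chi_{F'}\xi=p^e\chi_{F'\Q_b}$, where $\xi$ runs over the characters of $\Gal(\Q_b/\Q)$. We apply $\LL$, divide by $p^b$ and let $b\to\infty$. By (\ref{eq:cnf}) and Iwasawa's class number formula,
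\begin{equation}\label{eq:mu}
\mu(\chi_{F'})=\mu(F')-\mu(F'^+).
\end{equation}

We apply Theorem \ref{thm:B} to each of the finitely many fields $F$. Let $c$ be the largest of the constants, and let $q$ lie in all the sets $\mathcal Q$ and be unramified in $K$. This excludes a set of density zero among the primes $q\equiv1\pmod{2p}$, and no other prime is the conductor of an even character of order $p^a>1$.

Let $\psi$ be even, of conductor $q$ and order $p^a$, where $a\geq1$ and $\varphi(p^a)>c$. Then $q\equiv1\pmod{2p^a}$, and $\psi$ is a faithful character of $\Gal(\Q(q,a)/\Q)$. By Lemma \ref{lem:class}(1), $\mu(F^+\Q(q,a))\geq\mu(F^+\Q(q,a-1))$. So (\ref{eq:mu}) and Theorem \ref{thm:B}(2) give
\[
\sum_{\psi'}\sum_{\eta'}\mu(\eta'\psi')\leq\mu(F\Q(q,a))-\mu(F\Q(q,a-1))\leq c ,
\]
where $\psi'$ now runs over the faithful characters of $\Gal(\Q(q,a)/\Q)$. All terms are non-negative by (DR2). Counting conjugates as before, we get
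\[
0\leq\mu(\eta\psi)\leq\frac{c\,[\Q(\eta):\Q]}{\varphi(p^a)} .
\]
By (\ref{eq:brauer}), this proves (2). \qed

\end{document}
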